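\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}_n}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{A Sharp Integral Test for Asynchronous Consensus With Switching Topology and Unbounded Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how fast the communication among $n$ continuous-time agents may deteriorate before consensus is lost. Suppose that the data used at time $t$ are at most $\tau(t)$ old, and that the edges with integrated weight at least $\delta(t)$ over $[t,t+T(t)]$ contain a spanning tree. The bounds are monotone, and $T+\tau$ is sublinear. We prove that all such systems reach consensus if and only if
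\[
\Gamma=e^{-(n-2)T}\min\{\delta,e^{-\tau}\}^{n-2}\min\Big\{\frac{\delta}{T},\frac{e^{-\tau}}{T+\tau}\Big\}
\]
has a divergent integral. Moreover, the worst-case disagreement decays like $\exp(-c\int_0^t\Gamma)$, with $c$ between two positive constants that depend only on $n$. The worst case already occurs in the asynchronous sampled-data protocol of Xiao and Wang. Their assumptions of bounded update intervals, delays and connectivity windows are thus replaced by one growth condition that cannot be weakened.
\end{abstract}

\section{Introduction}

Many tasks in decentralized coordination, such as formation keeping and distributed estimation, require a group of agents to agree on a common value. The usual way to achieve this is to let every agent move toward an average of the values it receives.

Iterated averaging was studied in statistics by DeGroot \cite{DG}, and its asynchronous theory is presented by Bertsekas and Tsitsiklis \cite{BT}. In control theory, switching topologies were analyzed by Jadbabaie et al.\ \cite{JLM}, Olfati-Saber and Murray \cite{OM}, Ren and Beard \cite{RB}, and Moreau \cite{M04,M05}. Xiao and Wang \cite{XW} introduced a continuous-time protocol in which each agent samples its neighbors at its own update times. They proved consensus under the following conditions:
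\begin{enumerate}
\item The union of the topologies over every window of a fixed length contains a spanning tree;
\item Update intervals and communication delays are bounded above;
\item Update intervals and nonzero normalized weights are bounded away from zero.
\end{enumerate}
In a network whose channels degrade over time, all three conditions may fail.

We now review the closest later work. Proskurnikov and Calafiore \cite{PC} proved consensus under aperiodic quasi-strong connectivity. Their windows may be long, but the weight integrated over a window must stay bounded, as must the delays. Lorenz \cite{L} showed, in discrete time and without delays, that intercommunication intervals may grow like a small multiple of a logarithm. Bentaibi et al.\ \cite{BCGR} gave sufficient conditions in terms of weak limits of the weights, together with an example in which logarithmically growing windows destroy consensus. Cicolani et al.\ \cite{CCP} recently obtained sufficient conditions under decaying persistent excitation on rooted digraphs, and Liu et al.\ \cite{LLC} treated unbounded delays on static networks. Explicit exponential rates are given in \cite{ABR}, and tight discrete-time rates for systems that preserve a spanning tree structure in \cite{AB}. A separate line of work assumes reciprocal interactions \cite{HT,PC}, which we do not.

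To our knowledge, these results leave open the exact border between tolerable and intolerable deterioration. We locate it for all three conditions at once and for every $n\ge2$. The answer is an integral test, and the same integral gives the worst-case convergence rate. For example, let the windows grow like $a\log t$, let the age of the data grow like $b\log t$, and let the integrated weights decay like $t^{-c}$. Then consensus is guaranteed if and only if
\begin{equation}\label{log}
(n-2)a+(n-1)\max\{b,c\}\le1 .
\end{equation}
In particular, the effects of old data and of weak links do not add up in the exponent.

The paper is arranged as follows. Section 2 fixes the notation and Section 3 describes the problem. The results are stated in Section 4 and proved in Section 5. Section 6 contains examples, and Section 7 concludes.

\section{Preliminaries}

Let $n\ge2$ and $\I=\{1,\dots,n\}$. All graphs are directed, have vertex set $\I$, and have no self-loops. An edge $(j,i)$ means that agent $i$ uses information from agent $j$. A graph \emph{contains a spanning tree} if some vertex, called a \emph{root}, has a path to every other vertex. In such a graph, every proper subset of $\I$ that contains a root has an outgoing edge, and of any two distinct vertices at least one has an incoming edge.

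For numbers $T>0$, $\tau\ge0$ and $\delta>0$, we write
\begin{equation}\label{Gamma}
P=T+\tau,\qquad \beta=e^{-T}\min\{\delta,e^{-\tau}\},\qquad
\rho=\min\Big\{\frac\delta T,\frac{e^{-\tau}}P\Big\},\qquad \Gamma=\beta^{n-2}\rho .
\end{equation}
The quantities $\beta,\rho,\Gamma$ are nonincreasing in $T$ and $\tau$ and nondecreasing in $\delta$, and $\Gamma P\le1$. When $T,\tau,\delta$ depend on time, we write $P(t)$, $\Gamma(t)$, and so on.

\section{Problem Formulation}

\subsection{The Model}

The state $x_i\in\R$ of agent $i$ obeys
\begin{equation}\label{sys}
\dot x_i(t)=\sum_{j\ne i}a_{ij}(t)\big(x_j(t-\tau_{ij}(t))-x_i(t)\big),\qquad t\ge0 .
\end{equation}
The weights $a_{ij}$ and the \emph{ages} $\tau_{ij}$ are measurable and nonnegative, and
\[
w_i(t):=\sum_{j\ne i}a_{ij}(t)\le1 .
\]
The initial function is bounded and continuous on $(-\infty,0]$. Solutions are continuous, are locally absolutely continuous on $[0,\infty)$, and satisfy \eqref{sys} almost everywhere. Let
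\[
V(t)=\sup\{x_i(s)-x_j(s'):\ i,j\in\I,\ s,s'\ge t\},
\]
and let $V_0$ be the same supremum over $s,s'\le0$. The function $V$ is nonincreasing, and $V\le V_0$ by Lemma \ref{hull} in the Appendix. The system \emph{solves a consensus problem} if, for every initial function, all states converge to a common limit. This is equivalent to $V(t)\to0$.

In the protocol of \cite{XW}, agent $i$ has update times $0=t^i_0<t^i_1<\cdots$ tending to infinity, and
\begin{equation}\label{prot}
\dot x_i(t)=\sum_{j\in\mathcal N^i_k}a^k_{ij}\big(x_j(t^i_k-d^k_{ij})-x_i(t)\big),\qquad t\in[t^i_k,t^i_{k+1}).
\end{equation}
Here $\mathcal N^i_k\subset\I\setminus\{i\}$ is the current set of neighbors. If it is nonempty, the weights $a^k_{ij}$ are positive and sum to one.

\begin{definition}
Let $h>0$ and $d\ge0$ be nondecreasing functions of time. System \eqref{prot} is an \emph{$(h,d)$-protocol} if $t^i_{k+1}-t^i_k\le h(t^i_k)$ and $0\le d^k_{ij}\le d(t^i_k)$ for all $i,j,k$.
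\end{definition}

An $(h,d)$-protocol is a system \eqref{sys} with $\tau_{ij}(t)\le h(t)+d(t)$.

\subsection{Communication Topology}

The topology at time $t$ has the edges $(j,i)$ with $a_{ij}(t)>0$. As in \cite{M04}, we also use integrated weights.

\begin{definition}
$\G_\delta[s,t]$ is the graph with the edges $(j,i)$ such that $\int_s^ta_{ij}\ge\delta$.
\end{definition}

The quality of communication is described by three functions $T,\tau,\delta$ on $[0,\infty)$, through the following assumptions.
\begin{itemize}
\item[(A0)] $T\ge1$ and $\tau\ge0$ are nondecreasing, $\delta\in(0,\frac1{4n}]$ is nonincreasing, and $T(t)+\tau(t)=o(t)$ as $t\to\infty$.
\item[(A1)] $\tau_{ij}(t)\le\tau(t)$ for all $i,j$ and all $t\ge0$.
\item[(A2)] $\G_{\delta(t)}[t,t+T(t)]$ contains a spanning tree for every $t\ge0$.
\end{itemize}
The tree and its root may depend on $t$. The bounds $T\ge1$ and $\delta\le\frac1{4n}$ exclude no system, because (A2) remains true when $T$ is increased or $\delta$ is decreased.

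\section{Convergence Results}

We treat constant bounds first and then the general case. The proofs are given in the next section.

\subsection{The Case of Constant Bounds}

\begin{theorem}\label{const}
If (A1) and (A2) hold with constants $T>0$, $\tau\ge0$ and $\delta>0$, then
\[
V(t)\le\frac43V_0\exp\Big(-\frac{\Gamma t}{4(n+2)}\Big),\qquad t\ge0 .
\]
\end{theorem}

\begin{remark}
Locally integrable weights with $\int_0^\infty\max_iw_i=\infty$ can be brought to the form \eqref{sys} by using $\int_0^t(\max_iw_i(s)+e^{-s})\,ds$ as the new time. Integrated weights do not change. Under the hypotheses of \cite[Theorem 1]{PC}, the ages and windows are bounded in the new time and $\delta$ is constant. Hence the consensus assertion of that theorem also follows from Theorem \ref{const}.
\end{remark}

\subsection{The Case of Time-Varying Bounds}

The next theorem is our main result.

\begin{theorem}\label{main}
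Let $T,\tau,\delta$ satisfy (A0), and put $c_n=\frac1{32(n+2)}$ and $C_n=n\,160^n$. There is a constant $K$, depending on $n$ and the prescribed bounds, such that the following hold.
\begin{itemize}
\item[(a)] Every solution of every system \eqref{sys} satisfying (A1) and (A2) obeys
\[
V(t)\le KV_0\exp\Big(-c_n\int_0^t\Gamma(s)\,ds\Big),\qquad t\ge0 .
\]
\item[(b)] Some system \eqref{sys} satisfying (A1) and (A2) has a solution with $V_0=1$ and
\[
V(t)\ge K^{-1}\exp\Big(-C_n\int_0^t\Gamma(s)\,ds\Big),\qquad t\ge0 .
\]
Given nondecreasing $h>0$ and $d\ge0$ with $h+d=\tau$, this system can be taken to be an $(h,d)$-protocol in which every agent has at most one neighbor at a time.
\end{itemize}
Consequently, all systems satisfying (A1) and (A2) solve a consensus problem if and only if
\begin{equation}\label{test}
\int_0^\infty\Gamma(t)\,dt=\infty .
\end{equation}
The same equivalence holds for the $(h,d)$-protocols satisfying (A2), with $\tau=h+d$.
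\end{theorem}

For constant bounds satisfying (A0), part (b) shows that the exponent in Theorem \ref{const} is optimal up to a factor depending only on $n$. If the lower bounds and the notion of connectivity used in \cite{XW} are kept, the test takes a simpler form.

\begin{theorem}\label{xw}
Let $T\ge0$, $h>0$ and $d\ge0$ be nondecreasing, with $T+h+d=o(t)$. Consider the $(h,d)$-protocols whose update intervals and nonzero weights are bounded away from zero, and for which the union of the topologies over $[t,t+T(t)]$ contains a spanning tree for every $t\ge0$. All of them solve a consensus problem if and only if
\begin{equation}\label{test2}
\int_0^\infty\frac{\exp\big(-(n-2)T(t)-(n-1)(h(t)+d(t))\big)}{1+T(t)+h(t)+d(t)}\,dt=\infty .
\end{equation}
\end{theorem}

The convergence statement of \cite[Theorem 3]{XW} is the case of constant $T,h,d$.

\begin{remark}
The classical argument lets the set of agents influenced by a root grow one edge at a time; see \cite{BT,CCP}. We count two such sets together, as Charron-Bost et al.\ \cite{CFN} do in proving that a product of $n-1$ rooted graphs is nonsplit. Used directly, this method loses a factor $\delta e^{-T-\tau}$ at each of $n-1$ steps. Two observations lead to the sharp bound.
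\begin{enumerate}
\item If the count of agents above a level is known at \emph{all} times and does not increase at the next level, then the sets were constant during the preceding time $P$. This replaces $\delta e^{-\tau}$ by $\min\{\delta,e^{-\tau}\}$.
\item The last agent below a level has no other agent to pull it down, so the last step costs no factor $e^{-T}$.
\end{enumerate}
\end{remark}

\section{Technical Proof}

\subsection{The Upper Bound}

\begin{lemma}\label{contr}
Let $T>0$, $\tau\ge0$, $\delta>0$ be constants, let $s\ge0$, and put $L=(n+2)P$. Suppose that all ages on $[s,s+L]$ are at most $\tau$, and that $\G_\delta[t,t+T]$ contains a spanning tree whenever $[t,t+T]\subset[s,s+L]$. If all states on $[s-\tau,s]$ lie in an interval $J$, then all states on $[s+L-\tau,s+L]$ lie in an interval of length $(1-\Gamma P/4)|J|$.
\end{lemma}

\begin{proof}
By Lemma \ref{hull}, the states stay in $J$ until time $s+L$. We may assume $s=0$ and $J=[0,1]$. Put $y_i^+=x_i$ and $y^-_i=1-x_i$. Both $y=y^+$ and $y=y^-$ are nonnegative solutions of \eqref{sys}, so
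\[
\dot y_i(t)\ge-y_i(t)+\sum_{j\ne i}a_{ij}(t)\,y_j(t-\tau_{ij}(t)).
\]
Integrating gives
\begin{equation}\label{decay}
y_i(t)\ge e^{-(t-t')}y_i(t'),\qquad 0\le t'\le t\le L,
\end{equation}
and, if $T\le t\le L$ and $(j,i)$ is an edge of $\G_\delta[t-T,t]$,
\begin{equation}\label{edge}
y_i(t)\ge\delta e^{-T}\min_{t-P\le t'\le t}y_j(t').
\end{equation}
For $0\le k\le n-2$, define
\[
\eps_k=\tfrac12\beta^k,\qquad S^\pm_k(t)=\{i:y_i^\pm(t)\ge\eps_k\}.
\]
These sets increase with $k$, and $S_k^+(t)\cup S_k^-(t)=\I$. Put $\eps=\eps_{n-2}$ and $t_1=(n+1)P\le L-\tau$, and note that
\begin{equation}\label{gain}
\frac{\Gamma P}4=\frac\eps2\min\Big\{\frac{\delta P}T,\,e^{-\tau}\Big\}.
\end{equation}

Suppose first that $S^\pm_{n-2}(t)=\I$ for one of the signs and some $t\in[0,t_1]$. By \eqref{decay}, all components of the corresponding $y$ are at least $\eps e^{-\tau}$ on $[t,t+\tau]$. By Lemma \ref{hull} this remains true on $[t,L]$, and the assertion follows from \eqref{gain}.

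We may therefore assume that all sets $S_k^\pm(t)$ with $t\in[0,t_1]$ are proper subsets of $\I$. We claim that
\begin{equation}\label{count}
|S_k^+(t)|+|S_k^-(t)|\ge n+k\qquad\text{for } 0\le k\le n-2,\quad kP\le t\le t_1 .
\end{equation}
This is clear for $k=0$. Suppose that it holds for some $k\le n-3$ and fails for $k+1$ at a time $t\ge(k+1)P$. Since $\beta\le e^{-P}$, inequality \eqref{decay} gives
\[
S_k^\pm(t')\subset S_{k+1}^\pm(t)\qquad\text{for all }t'\in[t-P,t].
\]
The two sets on the left have total size at least $n+k$, and the two on the right have total size at most $n+k$. Hence both inclusions are equalities for all these $t'$.

One of the sets $S^\pm_{k+1}(t)$, say $S^+_{k+1}(t)$, contains a root of $\G_\delta[t-T,t]$. Being proper, it has an outgoing edge $(j,i)$. By the equalities just proved, $y_j^+\ge\eps_k$ throughout $[t-P,t]$. Then \eqref{edge} gives $y^+_i(t)\ge\delta e^{-T}\eps_k\ge\eps_{k+1}$, which contradicts $i\notin S^+_{k+1}(t)$. This proves \eqref{count}.

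Taking $k=n-2$, we see that at each time in $[(n-2)P,t_1]$ exactly one agent has $y_i^+<\eps$. The sets $\{t:y^+_i(t)<\eps\}$, $i\in\I$, are relatively open and partition this interval. So this agent is always the same; call it $i_+$. Define $i_-$ likewise. Since $\eps\le\frac12$, we have $i_+\ne i_-$.

Let $t_2=(n-2)P+\tau$. On $[t_2,t_1]$, all values of $y^\pm$ used by agent $i_\pm$ are at least $\eps$. Hence $\dot y^\pm_{i_\pm}\ge w_{i_\pm}(\eps-y^\pm_{i_\pm})$, and
\[
y^\pm_{i_\pm}(t)\ge\eps\Big(1-\exp\Big(-\int_{t_2}^tw_{i_\pm}\Big)\Big),\qquad t_2\le t\le t_1 .
\]
Let $W_\pm=\int_{t_2}^{nP}w_{i_\pm}$. The interval $[t_2,nP]$ has length $P+T$, so it contains at least $P/T$ nonoverlapping windows of length $T$. In each of them, $i_+$ or $i_-$ has an incoming edge of integrated weight at least $\delta$. Thus $W_++W_-\ge\delta P/T$.

On $[nP,t_1]$, all components of $y^\pm$ are at least $\eps(1-e^{-W_\pm})$. By Lemma \ref{hull} this persists until time $L$. Finally,
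\[
(1-e^{-W_+})+(1-e^{-W_-})\ge1-e^{-W_+-W_-}\ge\tfrac12\min\{\delta P/T,1\},
\]
and \eqref{gain} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
By Lemmas \ref{contr} and \ref{hull}, $V(t)\le(1-\Gamma P/4)^{\lfloor t/L\rfloor}V_0$. Now use $\Gamma P\le1$ and $e^{1/4}<\frac43$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Choose $t_*>0$ such that $(n+2)P(t)\le t/16$ for $t\ge t_*$, and fix $t\ge t_*$. By monotonicity, the hypotheses of Lemma \ref{contr} hold within $[0,t]$ with the constants $T(t),\tau(t),\delta(t)$. Here $\tau(t)\le L\le t/16$, so at least $t/(8L)$ consecutive blocks of length $L$ fit into $[t/2+\tau(t),3t/4]$. By Lemmas \ref{contr} and \ref{hull}, all states on $[3t/4,t]$ lie in an interval of length $V(t/2)e^{-c_nt\Gamma(t)}$.

For $u\ge t$ we have $u-\tau(u)\ge3t/4$, so the states never leave this interval. Since $\Gamma$ is nonincreasing,
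\[
V(t)\le V(t/2)\exp\Big(-c_n\int_t^{2t}\Gamma\Big).
\]
Applying this to $t,t/2,t/4,\dots$, as long as these numbers are at least $t_*$, gives $V(t)\le V_0\exp(-c_n\int_{2t_*}^{2t}\Gamma)$. Thus (a) holds with $K=\exp(c_n\int_0^{2t_*}\Gamma)$.
\end{proof}

\subsection{Slow Schedules}

In this subsection $T\ge1$, $\tau\ge0$ and $0<\delta\le\frac1{4n}$ are constants. Put
\[
m=n-2,\qquad g=T-\tfrac12,\qquad\lambda=40\beta,\qquad\theta=(4/5)^{1/n}.
\]
Then $e^{-g}\min\{\delta,e^{-\tau}\}\le\lambda/20$. We often use that $1-z\ge e^{-2z}$ for $0\le z\le\frac34$.

Schedules are built from three actions of an agent $i$ on an interval $[u,u+\ell)$.
\begin{itemize}
\item It is \emph{idle} if $\dot x_i=0$. Agents that are not mentioned are idle.
\item It \emph{follows} $j$ if $\dot x_i(t)=x_j(\sigma(t))-x_i(t)$. In model \eqref{sys} we take $\sigma(t)=t$. In a protocol, $\sigma(t)\in[u,t]$ is the latest update time of $i$.
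\item It \emph{holds} $j$ if $\dot x_i(t)=x_j(u)-x_i(t)$. This is allowed only if $\ell\le\tau$.
\end{itemize}
These actions can be carried out by an $(h,d)$-protocol with constants $h+d\ge\tau$. To be idle or to follow, divide the interval into the fewest equal update intervals of length at most $h$, and use no delay. A hold with $\ell\le h$ needs a single update. For a hold with $\ell>h$, choose $a<\ell$ with $\ell-h\le a\le d$, divide $[u,u+a)$ as before, and make a last update at $u+a$. Each of these updates uses the value $x_j(u)$, with delay at most $d$.

A \emph{burst} is an interval $[u,u']$ of length at most $\frac14$ such that $\G_\delta[u,u']$ contains a spanning tree. A \emph{round} of length $\ell$ is a finite schedule of actions on $[0,\ell]$ such that
\begin{itemize}
\item[(R)] a burst begins at time $0$, and for each $t\in[0,\ell]$ the interval $[t,t+T-\frac14]$ contains $\ell$ or the beginning of a burst.
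\end{itemize}
A concatenation of rounds is a round.

\begin{definition}
A state is a \emph{$\mu$-ladder of width $\Delta>0$} if the agents can be numbered $0,\dots,n-1$ so that
\[
|x_0-x_{n-1}|=\Delta,\qquad|x_k-x_{n-1}|\le\mu^k\Delta\quad(1\le k\le m).
\]
\end{definition}

A $\mu$-ladder is also a $\mu'$-ladder for $\mu'\ge\mu$. For $n=2$ the number $\mu$ plays no role, and the restrictions on it below are to be ignored. The dynamics commute with affine maps of $\R$, so at the beginning of a round we may assume
\begin{equation}\label{norm}
x_0=1,\qquad x_{n-1}=0,\qquad|x_k|\le\mu^k\quad(0\le k\le m).
\end{equation}

Our first round, the \emph{chain step}, develops the mechanism of Moreau's three-agent counterexample \cite[Section IV-C]{M05}; see also \cite{L}. For $k=n-1,n-2,\dots,1$ in turn, agent $k$ follows agent $k-1$ for time $\delta$. Together these \emph{pulses} form a burst. Then agents $1,\dots,m$ follow agent $n-1$ for time $g$. The length of the step is
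\[
p=(n-1)\delta+g\in[\tfrac T2,\,T-\tfrac14].
\]

\begin{lemma}\label{chain}
Let $\delta\le e^{-\tau}$ and $\lambda\le\mu\le1$. A chain step turns a $\mu$-ladder of width $\Delta$ into a $\theta\mu$-ladder of width at least $(1-\delta\mu^m)\Delta$.
\end{lemma}

\begin{proof}
Assume \eqref{norm}. During the pulse of agent $k$, agent $k-1$ has not yet moved. After the pulses, therefore, $|x_{n-1}|\le\delta\mu^m$ and $|x_k|\le\mu^k+\delta\mu^{k-1}$ for $1\le k\le m$. This gives the bound on the width, and settles the case $n=2$.

For $n\ge3$ the new width is at least $\frac{11}{12}$. Since $e^{-g}\delta\le\mu/20$, at the end of the step
\[
|x_k-x_{n-1}|\le e^{-g}(\mu^k+2\delta\mu^{k-1})\le\big(e^{-1/2}+\tfrac1{10}\big)\mu^k\le\tfrac{11}{12}\cdot\tfrac45\,\mu^k\le\tfrac{11}{12}(\theta\mu)^k. \qedhere
\]
\end{proof}

\begin{lemma}\label{round}
Let $\lambda\le\mu\le\frac14$. For every $\mu$-ladder of width $\Delta$, there is a round of length $\ell\in[\frac12,9nP]$ that turns it into a $\max\{\lambda,\theta\mu\}$-ladder of width at least
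\[
\Delta\exp(-2n4^n\mu^m\rho\,\ell).
\]
\end{lemma}

\begin{proof}
Assume \eqref{norm}.

\emph{Case 1: $\delta/T\le e^{-\tau}/P$.} Then $\delta\le e^{-\tau}$ and $\delta=\rho T\le2\rho p$, so one chain step suffices.

In the remaining cases $\delta/T>e^{-\tau}/P=\rho$. Hence $e^\tau(1+\tau)\ge e^\tau P/T>1/\delta\ge8$, which forces $\tau>1$.

\emph{Case 2: $n=2$.} As in \cite[Example 1]{XW}, the agents hold each other for time $\tau$. They are then idle for time $g$. Every subinterval of $[0,\tau]$ of length $\delta$ is a burst, and $g+\delta\le T-\frac14$, so (R) holds. The new width is $1-2e^{-\tau}\ge\exp(-4e^{-\tau})$. This suffices, because $\ell\ge P/2$ and so $e^{-\tau}\le2\rho\ell$.

\emph{Case 3: $n\ge3$ and $e^{-\tau}<\delta$.} Put $\nu=e^{-g-\tau}$. We use only that $\nu\le\lambda/3\le\mu/3$. Agent $0$ is always idle. The round consists of stages $k=m,m-1,\dots,1$, in this order, each of length $\tau+g$. In stage $k$:
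\begin{itemize}
\item agents $k+1,\dots,n-1$ follow agent $0$ throughout;
\item during the first $\tau$ time units, agents $1,\dots,k$ hold agent $k+1$;
\item during the last $g$ time units, agent $k$ is idle and agents $1,\dots,k-1$ follow it.
\end{itemize}
In the first part of each stage the topology is a fixed spanning tree with root $0$. So (R) holds as in Case 2.

Let $b_k$ be the state of agent $k$ at the end of stage $k$, and let $b_{n-1}=0$. In stage $k$, agents $1,\dots,k$ all satisfy first $\dot x=b_{k+1}-x$ and then $\dot x=b_k-x$. Their mutual differences are therefore multiplied by $\nu$. It follows that at the beginning of stage $k$,
\[
x_{k+1}=b_{k+1},\qquad|x_k-x_{k+1}|\le2\mu^k\nu^{m-k}.
\]
Hence $|b_k-b_{k+1}|\le2e^{-\tau}\mu^m3^{-(m-k)}$. Summing gives $|b_k|\le\eta:=3e^{-\tau}\mu^m<\frac13$ for all $k$.

At the end of the round, agent $1$ is at $b_1$. For $1\le k\le m$, agent $k+1$ has followed agent $0$ for $k$ stages, starting from $b_{k+1}$, so it is within $(1+\eta)\nu^k$ of $x_0$. Renumber the agents by $i\mapsto i-1\pmod n$. Since $(1+\eta)/(1-\eta)\le2$, the new state is a $2\nu$-ladder, and hence a $\lambda$-ladder. Its width is at least $1-\eta\ge\exp(-6\mu^me^{-\tau})$. This suffices, because $P/2\le\ell\le nP$.

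\emph{Case 4: $n\ge3$ and $\delta\le e^{-\tau}$.} Exchange the numbers of agents $m$ and $n-1$, so that $x_m(0)=0$ and $|x_{n-1}(0)|\le\mu^m$. Let $q\ge1$ be the largest integer with $qp-g\le\tau$. Then $qp>\tau-\frac14$, and
\[
\ell_0:=\min\{\tau,\,qp-\tfrac14\}\ge\max\{qp-g,\,\tau-\tfrac12\}.
\]
Run $q$ chain steps with one change: instead of its usual actions, agent $n-1$ holds agent $m$ on $[0,\ell_0)$ and is idle on $[\ell_0,qp)$. All pulses end by time $qp-g\le\ell_0$, so the edge $(m,n-1)$ is present during all of them. Thus each step still begins with a burst.

We have $|x_{n-1}|\le\mu^m$ throughout, and
\[
|x_{n-1}(qp)|\le\eta:=e^{1/2-\tau}\mu^m\le\tfrac14 .
\]
The bounds $|x_k|\le2\mu^k$, $0\le k\le m$, hold at the end of every step. Indeed, if they hold at its beginning, then at its end, for $1\le k\le m$,
\[
|x_k|\le e^{-g}(2\mu^k+2\delta\mu^{k-1})+(1-e^{-g})\mu^m\le\big(\tfrac{11}{10}+e^{-g}\big)\mu^k\le2\mu^k .
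\]
So $|x_k-x_{n-1}|\le3\mu^k$ at time $qp$, and the state is a $4\mu$-ladder of width at least $1-\eta\ge\frac34$.

Now run $8n$ ordinary chain steps. Since $4\theta^{8n}\le\theta$, Lemma \ref{chain} yields a $\max\{\lambda,\theta\mu\}$-ladder of width at least
\[
(1-\eta)\big(1-\delta(4\mu)^m\big)^{8n}\ge\exp\big(-(4+n4^n)\mu^me^{-\tau}\big).
\]
The total length $\ell=(q+8n)p$ lies in $[P,9nP]$. Hence $e^{-\tau}\le\rho\ell$, and the assertion follows.
\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem \ref{main}(b)]
If $n\ge3$, we first replace $T,\tau,\delta$ by
\[
\min\{T,2\log(t+2)\},\qquad\min\{\tau,2\log(t+2)\},\qquad\max\Big\{\delta,\frac1{4n(t+2)^2}\Big\}.
\]
The new functions satisfy (A0) and make (A1) and (A2) stronger. In the protocol case we keep $h$ and $d$, since only $\tau\le h+d$ is needed. Wherever one of the three functions has changed, the new values satisfy $\Gamma\le\beta\le(t+2)^{-2}$. So $\int_0^t\Gamma$ increases by at most $\frac12$, which affects only $K$. We may thus assume that $P(t)=O(\log t)$ if $n\ge3$.

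Take the constant initial function $(1,0,\dots,0)$. In the \emph{star} schedule the first agent is idle and all others follow it, so that $V(t)=e^{-t}$. Note that $\rho\ge\beta e^{-P}\ge\beta^2$. If $n\ge3$ and $\lambda(t)>\frac14$ for all $t$, then $\Gamma\ge\beta^n>160^{-n}$, and the star proves (b).

Otherwise, choose $s_0\ge1$ so large that $T(t)\le t$ for $t\ge s_0-\frac12$ and, if $n\ge3$, $\lambda(s_0/2)\le\frac14$. Use the star on $[0,s_0)$. The state at $s_0$ is a $\mu$-ladder of width $\Delta_0=e^{-s_0}$ for every $\mu>0$.

For $r=0,1,\dots$, start at time $s_r$ the round of Lemma \ref{round}, with all bounds frozen at time $s_r/2$ and with $\mu=\mu_r$. Let $s_{r+1}$ be its end and $\Delta_{r+1}$ the new width. Here
\[
\lambda_r=\lambda(s_r/2),\qquad\mu_0=\lambda_0,\qquad\mu_{r+1}=\max\{\lambda_r,\theta\mu_r\}.
\]
As $\lambda$ is nonincreasing, we have $\lambda_r\le\mu_r\le\frac14$ when $n\ge3$, so the lemma applies. Also $s_r\to\infty$, and $s_{r+1}\le2s_r$ for large $r$ by (A0).

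The resulting system satisfies (A1), or is an $(h,d)$-protocol, because the bounds are nondecreasing. For $t\le s_0-\frac12$, the star gives (A2). For larger $t$, every round starting by time $t+T(t)\le2t$ has $T(s_r/2)\le T(t)$ and $\delta(s_r/2)\ge\delta(t)$. By (R), a burst of such a round begins in $[t,t+T(t)-\frac14]$, which gives (A2).

It remains to estimate the widths. Let $n\ge3$. Induction gives $\mu_r\le\max\{\lambda_j,\theta^{r-j}\}$ for $j\le r$. Take the first $j$ with $s_j\ge s_r/2$. The rounds before $s_r$ have length $O(\log s_r)$, so for large $r$ the difference $r-j$ is at least a constant multiple of $s_r/\log s_r$. Thus $\mu_r\le\max\{\lambda(s_r/4),s_r^{-2}\}$ for large $r$, and
\[
\mu_r^m\rho(s_r/2)\le40^m\Gamma(s_r/4)+s_r^{-2}\le40^m\Gamma(u/8)+4u^{-2},\qquad u\in[s_r,s_{r+1}].
\]
For $n=2$ the same inequalities follow from monotonicity alone. Integrating over $u$ and using Lemma \ref{round}, we obtain a constant $K'$ such that for all $r$
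\[
\log\frac1{\Delta_r}\le K'+2n4^n\cdot40^m\cdot8\int_0^{s_r/8}\Gamma\le K'+C_n\int_0^{s_r/8}\Gamma .
\]
For large $t$ there is an $r$ with $t\le s_r\le2t$, and then $V(t)\ge\Delta_r$. Since $V$ is nonincreasing, enlarging $K$ covers the remaining $t$. This proves (b), and the last assertions of the theorem follow from (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{xw}]
For $\delta\le1$, definition \eqref{Gamma} gives
\begin{equation}\label{comp}
\delta^{n-1}\le\Gamma\,(T+\tau)\,e^{(n-2)T+(n-1)\tau}\le1 .
\end{equation}
Suppose that \eqref{test2} holds. Given a protocol in the class, let $\alpha\le\frac1{4n}$ be a positive lower bound for its update intervals and nonzero weights. An edge present at some time in $[t+1,t+1+T(t+1)]$ has integrated weight at least $\alpha^2$ over $[t,t+T(t+1)+2]$. So (A0)--(A2) hold with the bounds $T(t+1)+2$, $(h+d)(t+1)$ and $\alpha^2$. By \eqref{comp} these bounds satisfy \eqref{test}, and consensus follows.

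Suppose now that the integral in \eqref{test2} converges. Apply the preceding construction to $\max\{T,1\}$, $h$, $\lfloor d\rfloor$ and $\delta=\frac1{4n}$. By \eqref{comp}, the resulting protocol does not reach consensus. Its nonzero weights equal one. Every action lasts at least $\delta$, and every hold lasts at least $\frac12$. A hold of length $\ell>h$ occurs only if $\lfloor d\rfloor\ge1$, and we then choose $a=\max\{\ell-h,\frac14\}$. All update intervals are then at least $\min\{\delta,h(0)/2\}$.

We finally check the union condition. For $t<s_0$ it is provided by the star. If $T(t)\ge1$ eventually, take $s_0$ with $T(s_0)\ge1$; for $t\ge s_0$ the condition then follows from (A2). If $T(t)<1$ for all $t$, convergence of the integral forces $h+d\to\infty$. For large $s_0$, only Cases 2 and 3 of Lemma \ref{round} then occur, with frozen window length $1$. Their proofs remain valid with $g=0$, because $\tau\ge P/2$ and, in Case 3, $\nu=e^{-\tau}=e\lambda/40\le\lambda/3$. With this choice the topology contains a spanning tree at every instant.
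\end{proof}

\section{Examples}

The following examples illustrate the test.

\begin{example}[Logarithmic growth]
Let (A0) hold with $T=a\log t+O(1)$, $\tau=b\log t+O(1)$ and $\log(1/\delta)=c\log t+O(1)$, where $a,b,c\ge0$. Let $\kappa$ be the left side of \eqref{log}. For large $t$, up to constant factors, $\Gamma(t)$ lies between $t^{-\kappa}/\log t$ and $t^{-\kappa}$. So \eqref{test} is equivalent to \eqref{log}, including the case of equality.
\end{example}

\begin{example}[Sampling without delays]
In Theorem \ref{xw}, take $T=d=0$. The topology then always contains a spanning tree, and there are no transmission delays. If
\[
h(t)=\frac{\log t+b\log\log\log t}{n-1}
\]
for large $t$, the integrand in \eqref{test2} is comparable to $1/(t\log t\,(\log\log t)^b)$. Consensus is therefore guaranteed exactly when $b\le1$. By comparison, the update intervals in the two-agent counterexample of \cite{XW} grow like $\sqrt t$.
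\end{example}

\begin{example}[Sublinearity cannot be omitted]
Let $n=2$, $a_{12}=a_{21}=1$, $T=1$, $\delta=\frac18$ and $x(0)=(1,0)$. Let $\tau(t)=t_k+1$ on $[t_k,t_{k+1})$, where $t_0=0$ and the $t_k$ grow so fast that \eqref{test} holds. On each interval $[t_k,t_k+1]$, let each agent use the other's state at time $0$; this is allowed by (A1). On these intervals $z=x_1-x_2$ satisfies $\dot z=-1-z$, so $z$ does not tend to zero.
\end{example}

\section{Conclusion}

We found the exact condition on monotone bounds for windows, ages and weights that guarantees asynchronous consensus, when windows and ages are sublinear. The same integral determines the worst-case exponent of convergence up to a factor depending only on $n$; we have not determined the best such factor. The test concerns the whole class of systems obeying given bounds. An individual system may still reach consensus when the integral converges, for instance because its interactions are reciprocal.

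\appendix
\section{An Auxiliary Lemma}

The following invariance property is standard.

\begin{lemma}\label{hull}
Let $-\infty\le r\le s\le u<\infty$ with $s\ge0$, and suppose that $t-\tau_{ij}(t)\ge r$ for all $i,j$ and all $t\in[s,u]$. If all states of \eqref{sys} lie in $[a,b]$ between times $r$ and $s$, then they lie in $[a,b]$ between times $r$ and $u$.
\end{lemma}

\begin{proof}
For $t\in[s,u]$, let $z(t)$ be the supremum of $\max\{0,x_i(t')-b\}$ over all $i$ and all times $t'$ between $r$ and $t$. Almost everywhere on $[s,u]$ we have $\dot x_i\le-w_i(x_i-b)+z$. Variation of constants gives $x_i(t)-b\le\int_s^tz$, and hence $z(t)\le\int_s^tz$. By Gronwall's inequality, $z=0$. The lower bound follows by considering $-x$.
\end{proof}

\end{document}
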